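\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,citecolor=red]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\im}{\mathrm{im}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}_\infty}

\title{A short proof of the $L^p$ Hodge theorem for ALE manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Devyver and Kr\"oncke expressed the reduced $L^p$ cohomology of an ALE manifold of dimension $n\geq3$ in terms of decaying harmonic forms, and determined when the $L^p$ Hodge decomposition holds. In this article we give a short proof of both results, for all degrees and all $p\in(1,\infty)$. One Neumann series for the Euclidean Hodge projector gives the decay of harmonic forms, and also shows that every $L^p$ form is the sum of a closed form and a co-closed form in $L^p$. The rest is duality. We use no weighted Sobolev spaces, Green function estimates or interpolation between Hodge decompositions, and the critical exponents need no separate treatment.
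\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article concerns the $L^p$ version of Hodge theory on asymptotically locally Euclidean (ALE) manifolds. On a complete manifold, each reduced $L^2$ cohomology class contains exactly one $L^2$ harmonic form. There is no such general statement for $p\neq2$, but B.~Devyver and K.~Kr\"oncke \cite{DK} found the complete answer in the ALE case. Our purpose is to give a simpler proof of their two main theorems.

We follow their notation. Let $\ker_{L^p}(d_k)$ be the space of weakly closed $k$-forms in $L^p$. Let $\im_{L^p}(d_{k-1})$ and $\im_{L^p}(d^*_{k+1})$ be the \emph{closures} in $L^p$ of $dC_c^\infty(\Lambda^{k-1}M)$ and $d^*C_c^\infty(\Lambda^{k+1}M)$. The reduced $L^p$ cohomology is
$$H^k_p(M)=\ker_{L^p}(d_k)\big/\im_{L^p}(d_{k-1}).$$
Write $\ker_{L^p}(\Delta_k)$ for the space of $L^p$ solutions of $\Delta_k\omega=0$, where $\Delta_k=dd^*+d^*d$, and put $\HH_k(M)=\ker_{L^2}(\Delta_k)$. Finally, $\ker_{-n}(\Delta_k)$ consists of the harmonic $k$-forms that are $O(r^{-n})$, where $r$ is the radius in the ends. The first theorem reads as follows.

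\begin{Thm}[{\cite[Theorem 1.1]{DK}}]\label{thm:coh}
Let $M$ be a connected oriented ALE manifold of dimension $n\geq3$ with $N$ ends, and let $0\leq k\leq n$ and $1<p<\infty$.
\begin{itemize}
\item[(a)] Suppose that $k=1$ and $p\geq n$, or that $k=n-1$ and $p\leq\frac n{n-1}$. Then $H^k_p(M)\simeq\ker_{-n}(\Delta_k)$, and $\ker_{-n}(\Delta_k)$ has codimension $N-1$ in $\HH_k(M)$.
\item[(b)] For every other pair $(k,p)$, and for all pairs if $N=1$,
$$H^k_p(M)\simeq H^k_2(M)\simeq\HH_k(M).$$
\end{itemize}
\end{Thm}

For $p=2$, these spaces have a topological description due to Carron \cite{C}. For $p\neq2$, earlier work of Gol'dshtein, Kuz'minov and Shvedov yields upper bounds on their dimensions, as explained in the introduction of \cite{DK}.

The second theorem requires a definition.

\begin{Def}
The \emph{$L^p$ Hodge decomposition} holds in degree $k$ if the subspace $\im_{L^p}(d_{k-1})+\im_{L^p}(d^*_{k+1})$ is closed and
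\begin{equation}\label{eq:Hp}\tag{$\mathscr H_p$}
L^p(\Lambda^kM)=\im_{L^p}(d_{k-1})\oplus\im_{L^p}(d^*_{k+1})\oplus\ker_{L^p}(\Delta_k).
\end{equation}
The \emph{modified} decomposition is the same assertion with $\ker_{-n}(\Delta_k)$ as the last summand.
\end{Def}

On $\R^n$, \eqref{eq:Hp} is due to Iwaniec and Martin \cite{IM}. On manifolds with ends, the question has mostly been approached through the low energy resolvent and Riesz transforms: see Carron, Coulhon and Hassell \cite{CCH}, Guillarmou and Sher \cite{GS}, and, for the projector onto exact $1$-forms, He and Sikora \cite{HS}. Related results for vector fields on exterior domains are in \cite{HKSSY}.

\begin{Thm}[{\cite[Theorem 1.6]{DK}}]\label{thm:Hodge}
Let $M$, $k$ and $p$ be as in Theorem \ref{thm:coh}.
\begin{itemize}
\item[(a)] The $L^p$ Hodge decomposition holds in degree $k$ exactly when $k\notin\{1,n-1\}$, or $\frac n{n-1}<p<n$, or $N=1$.
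\item[(b)] If $k\in\{1,n-1\}$ and $p\geq n$, the modified decomposition holds.
\item[(c)] If $k\in\{1,n-1\}$ and $p\leq\frac n{n-1}$, the right-hand side of \eqref{eq:Hp} is a direct sum, and it is a closed subspace of codimension $N-1$.
\end{itemize}
\end{Thm}

Both theorems rest on two analytic facts: harmonic forms decay at a definite rate, and the sum of the two images is closed. In \cite{DK}, decay comes from an iteration in weighted Sobolev spaces and from expansions in spherical harmonics. The number $N-1$ comes from a study of the Green function and of bounded harmonic functions. Closedness comes from the Fredholm theory of $d+d^*$ when $p\neq n$. The exponent $p=n$ corresponds to an exceptional weight, and is reached by interpolation after the projectors for different exponents have been compared by means of the heat semigroup.

We obtain both facts from the equation
\begin{equation}\label{eq:main}
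a=P(f+Ta)\qquad\text{on }\R^n,
\end{equation}
where $P$ is the Euclidean projector onto closed forms and $T$ is a small matrix measuring the difference between two Hodge stars. A closed and co-closed form on an end satisfies \eqref{eq:main} once the hole has been filled in, so it is as integrable as $f$. The only obstruction to filling the hole is the flux of a $1$-form or, dually, the period of an $(n-1)$-form. This accounts for the special degrees and for the number $N-1$. For closedness we prove the dual statement, that every $L^p$ form is a closed form plus a co-closed form. This can be checked one chart at a time, and in a chart it is again \eqref{eq:main}.

The ingredients are classical. Solving equations such as \eqref{eq:main} by a Neumann series goes back to Bojarski \cite{B} and Meyers \cite{M}, and for differential forms to \cite{IM}; see also \cite{ISS}. Cutting off a whole-space solution is a standard device on exterior domains. The duality for sums of closed subspaces is that of \cite[Chapter IV, \S4]{K}. The decay rates themselves are known from Kr\"oncke and Petersen \cite{KP} and from \cite{DK}, and the use of annihilators in the last step follows \cite{DK}. No result from \cite{DK} or \cite{KP} is assumed. Apart from basic functional analysis, we use only the Calder\'on--Zygmund theorem on $\R^n$, interior elliptic regularity, the maximum principle, the de Rham cohomology of the sphere, and the isomorphism $H^n_c(M)\simeq\R$.

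The article is organized as follows. Section 2 fixes the setting and collects the Euclidean tools. Section 3 treats harmonic forms, and Section 4 proves the two theorems. The appendix contains the proofs of two standard lemmas.

\section{The setting, and the Euclidean Hodge projector}

\emph{Notation:} $u=\OO(r^\beta)$ means that, for each $j\geq0$, the derivatives of $u$ of order $j$ are $O(r^{\beta-j})$ at infinity. The subscript $0$ refers to the Euclidean metric $g_0$. All exponents lie in $(1,\infty)$, and $q$ is always conjugate to $p$.

\medskip

Throughout, $(M,g)$ is connected, oriented and ALE of dimension $n\geq3$. Thus, outside a compact set, $M$ is a disjoint union of ends $E_1,\dots,E_N$, with $E_i\simeq\{x\in\R^n:|x|>1\}/\Gamma_i$ for a finite group $\Gamma_i\subset SO(n)$ acting freely on the sphere, and $g-g_0=\OO(r^{-\tau})$ for some $\tau>0$. Here $r\geq1$ is a smooth function equal to $|x|$ near infinity. We take all charts to be oriented, and identify forms on $E_i$ with their $\Gamma_i$-invariant lifts.

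When the degree $k$ is understood, we abbreviate
\begin{gather*}
Z_p=\ker_{L^p}(d_k),\qquad B_p=\im_{L^p}(d_{k-1}),\qquad \KK_p=\ker_{L^p}(\Delta_k),\\
Z_p^*=\ker_{L^p}(d^*_k),\qquad B_p^*=\im_{L^p}(d^*_{k+1}).
\end{gather*}
These are closed subspaces of $L^p(\Lambda^kM)$, with $B_p\subset Z_p$ and $B_p^*\subset Z_p^*$. The Hodge star exchanges starred and unstarred spaces, and commutes with $\Delta$. Let $\Ann$ denote the annihilator for the $L^2$ pairing $(\cdot,\cdot)$ between $L^p$ and $L^q$. The definition of weak derivatives and the Hahn--Banach theorem give
\begin{equation}\label{eq:ann}
\begin{aligned}
\Ann(B_p)&=Z_q^*,&\qquad \Ann(Z_q^*)&=B_p,\\
\Ann(B_p^*)&=Z_q,&\qquad \Ann(Z_q)&=B_p^*.
\end{aligned}
\end{equation}

The next two lemmas are standard, and are proved in the appendix.

\begin{Lem}\label{lem:ell}
A form $\omega\in L^s$ that is harmonic outside a compact set is $\OO(r^{-n/s})$. If it is harmonic on $M$, then $|\omega|+|\nabla\omega|\leq C_s\,r^{-n/s}\|\omega\|_s$ on $M$.
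\end{Lem}

Define $P$ on $k$-forms on $\R^n$ by $\widehat{Pf}(\xi)=|\xi|^{-2}\,\xi\wedge\iota_\xi\hat f(\xi)$. It commutes with pull-back by rotations.

\begin{Lem}\label{lem:P}
The operator $P$ is bounded on every $L^p$, and has the following properties.
\begin{itemize}
\item[(a)] For $f\in L^p$, the form $Pf$ is closed. Moreover, $df=0$ if and only if $Pf=f$, and $d(*_0f)=0$ if and only if $Pf=0$.
\item[(b)] If $F$ is smooth and $F=\OO(r^{-\beta})$ with $\beta>n$, then $PF=O(r^{-n})$.
\end{itemize}
\end{Lem}

In a chart or in an end of $M$, we define matrix fields acting on $k$-forms by
$$A=*_0^{-1}\,*,\qquad T=I-A.$$
A form $b$ is then co-closed for $g$ exactly when $*b=*_0Ab$ is closed. The field $T$ vanishes at points where $g=g_0$, and $T=\OO(r^{-\tau})$ in the ends.

\begin{Lem}\label{lem:Neu}
Given $p$ and $s$, there is $\varepsilon(p,s)>0$ with the following property. If $T$ is a measurable matrix field on $\R^n$ with $|T|\leq\varepsilon(p,s)$, and $f\in L^p\cap L^s$, then $a=P(f+Ta)$ has a unique solution $a\in L^p$, and this solution lies in $L^s$.
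\end{Lem}

\begin{proof}
Choose $\varepsilon(p,s)$ so that $PT$ has norm at most $\frac12$ on $L^p$ and on $L^s$. The unique solution is $\sum_{j\geq0}(PT)^jPf$, and the series converges in both spaces.
\end{proof}

Closed forms will be cut off as follows.

\begin{Lem}\label{lem:cut}
Let $\theta$ be a smooth closed form of degree $j\in\{1,\dots,n-1\}$ on a shell $S=\{R_1<|x|<R_2\}$, with $R_2\leq\infty$. If $j=n-1$, assume that its integral over the spheres $\{|x|=R\}\subset S$ is zero. Then there is a smooth closed form on $S$ that equals $\theta$ near a prescribed end of $S$ and vanishes near the other. If $\theta$ is invariant under a finite group of rotations, the new form can be taken invariant too.
\end{Lem}

\begin{proof}
Since $S$ retracts onto a sphere, $\theta=d\alpha$ for a smooth form $\alpha$, which we may average over the group. Take $d(\chi\alpha)$, where $\chi$ is a radial cut-off function.
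\end{proof}

We can now dispose of the degrees $0$ and $n$. A harmonic function in $L^p$ tends to zero at infinity by Lemma \ref{lem:ell}, so it vanishes by the maximum principle. Hence $\KK_p=Z_p=\{0\}$ in degree $0$, for every $p$, and $B_p^*=L^p$ by \eqref{eq:ann}. Applying $*$ gives $\KK_p=\{0\}$ and $B_p=L^p$ in degree $n$. Both theorems therefore hold for $k\in\{0,n\}$.

Degree $n-1$ will be deduced from degree $1$. \emph{From now on, unless otherwise stated, $1\leq k\leq n-2$.}

\section{Decay of harmonic forms}

Let $\omega$ be a $1$-form that is smooth and co-closed outside a compact set. Its \emph{flux} $\Phi(\omega)\in\R^N$ has components
$$\Phi_i(\omega)=\int_{E_i\cap\{r=R\}}*\omega ,$$
which by Stokes' theorem do not depend on the large radius $R$. For forms of degree $k\geq2$, we set $\Phi=0$.

\begin{Lem}\label{lem:flux}
Let $\omega\in L^p(\Lambda^1M)$ be smooth and co-closed outside a compact set. If $\omega\in B_p^*$, or if $p\leq\frac n{n-1}$, then $\Phi(\omega)=0$.
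\end{Lem}

\begin{proof}
Fix a smooth function $\phi$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For large $R$, put $\phi_R=\phi(r/R)$ on $E_i$ and $\phi_R=0$ elsewhere. Then
$$\Phi_i(\omega)=\int_Md\phi_R\wedge*\omega=(d\phi_R,\omega).$$
As $d\phi_R\in Z_q$, this vanishes when $\omega\in B_p^*$. If $p\leq\frac n{n-1}$, then $q\geq n$, and H\"older's inequality gives $|\Phi_i(\omega)|\leq CR^{\frac nq-1}\|\omega\|_{L^p(r>R)}\to0$ as $R\to\infty$.
\end{proof}

Here is the first application of the Neumann series.

\begin{Pro}\label{pro:decay}
Let $\omega\in L^p(\Lambda^kM)$ be smooth on $M$, and closed and co-closed outside a compact set. Then:
\begin{itemize}
\item[(a)] $\omega\in L^s$ for every $s>\frac n{n-1}$;
\item[(b)] if $\Phi(\omega)=0$, then $\omega=O(r^{-n})$.
\end{itemize}
\end{Pro}

\begin{proof}
By Lemma \ref{lem:ell}, $\omega$ is bounded, so we may assume $p\geq2$. We work in one end, lifted to $\R^n$. Let $\nu=r^{1-n}dr$, so that $*_0\nu$ is closed and has nonzero integral over spheres. If $k=1$, choose $c\in\R$ so that $*\omega-c*_0\nu$ has integral zero over large spheres. If $k\geq2$, put $c=0$ and omit $\nu$ below. In either case, $c=0$ when $\Phi(\omega)=0$.

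Apply Lemma \ref{lem:cut} to $\omega$ and to $*\omega-c*_0\nu$ on an exterior domain, and extend by zero. We get smooth $k$-forms $a,b$ on $\R^n$ with $da=0$, $d(*_0b)=0$, and
$$a=\omega,\qquad b=A\omega-c\nu\qquad\text{for large }|x|.$$
Both lie in $L^p$, since $p\geq2>\frac n{n-1}$. By Lemma \ref{lem:P}(a), $Pa=a$ and $Pb=0$. Thus $F=a-b$ satisfies
\begin{equation}\label{eq:F}
a=PF\ \text{ on }\R^n,\qquad F=Ta+c\nu\ \text{ for large }|x|.
\end{equation}

Let $s>\frac n{n-1}$; if $c=0$, allow any $s>1$. Choose $R$ so large that, on $\{|x|>R\}$, the second identity in \eqref{eq:F} holds and $|T|\leq\varepsilon(p,s)$. Put $T_R=\mathbf 1_{\{|x|>R\}}T$ and $f=F-T_Ra$. The form $f$ is bounded and equals $c\nu$ for $|x|>R$, so $f\in L^p\cap L^s$. Since $a=P(f+T_Ra)$, Lemma \ref{lem:Neu} gives $a\in L^s$. This proves (a).

If $\Phi(\omega)=0$, we have shown that $\omega\in L^s$ for all $s>1$. Take $s$ so close to $1$ that $\beta=\tau+\frac ns>n$. By Lemma \ref{lem:ell}, near infinity $F=T\omega=\OO(r^{-\beta})$. Hence $a=PF=O(r^{-n})$ by Lemma \ref{lem:P}(b).
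\end{proof}

This proposition determines all the spaces $\KK_p$.

\begin{Pro}\label{pro:ker}
The following hold.
\begin{itemize}
\item[(a)] $\KK_p=Z_p\cap Z_p^*$.
\item[(b)] $\KK_p=\HH_k(M)$ if $p>\frac n{n-1}$, and $\KK_p=\ker_{-n}(\Delta_k)$ if $p\leq\frac n{n-1}$.
\item[(c)] $\HH_k(M)$ is finite dimensional.
\item[(d)] The codimension of $\ker_{-n}(\Delta_k)$ in $\HH_k(M)$ is $N-1$ if $k=1$, and $0$ if $k\geq2$.
\end{itemize}
\end{Pro}

\begin{proof}
(a) We first claim that a smooth form $\alpha$ of any degree, with $d^*d\alpha=0$ and $\alpha=\OO(r^{-\delta})$ for some $\delta>0$, is closed. The form $\eta=d\alpha$ is closed and co-closed, and lies in $L^n$ since it is $O(r^{-1-\delta})$. If it has degree $n$, then $*\eta$ is constant, so $\eta=0$. Otherwise Proposition \ref{pro:decay}(a) applies to $\eta$ or to $*\eta$, and with Lemma \ref{lem:ell} it gives $\eta=O(r^{-\beta})$ for every $\beta<n-1$. Taking $\beta>n-1-\delta$, we find
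$$\int_{r\leq R}|\eta|^2=\int_{r=R}\alpha\wedge*\eta=O(R^{n-1-\delta-\beta})\longrightarrow0,$$
which proves the claim.

Now let $\omega\in\KK_p$, so that $\omega=\OO(r^{-n/p})$. Since $d^*d(d^*\omega)=d^*\Delta\omega=0$, the claim for $\alpha=d^*\omega$ gives $dd^*\omega=0$, and hence also $d^*d\omega=0$. The claim for $\alpha=\omega$ and for $\alpha=*\omega$ then gives $d\omega=0$ and $d^*\omega=0$. The opposite inclusion is clear.

\smallskip
(b) By (a) and Proposition \ref{pro:decay}(a), $\KK_p\subset\KK_s$ for all $p$ and all $s>\frac n{n-1}$. As $2>\frac n{n-1}$, the first assertion follows. For $p\leq\frac n{n-1}$, Lemma \ref{lem:flux} and Proposition \ref{pro:decay}(b) give
\begin{equation}\label{eq:chain}
\ker_{-n}(\Delta_k)\subset\KK_p\subset\{\omega\in\HH_k(M):\Phi(\omega)=0\}\subset\ker_{-n}(\Delta_k),
\end{equation}
so these spaces are equal.

\smallskip
(c) Fix $s\in(\frac n{n-1},2)$. By (b) and the closed graph theorem, $\|\omega\|_s\leq C\|\omega\|_2$ on $\HH_k(M)$. By Lemma \ref{lem:ell}, the forms in the unit ball of $\HH_k(M)$ satisfy $|\omega|+|\nabla\omega|\leq Cr^{-n/s}$, and $r^{-n/s}\in L^2$. This ball is therefore compact, by the Arzel\`a--Ascoli theorem and dominated convergence.

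\smallskip
(d) By \eqref{eq:chain}, the codimension is the rank of $\Phi$ on $\HH_k(M)$, which is $0$ for $k\geq2$. Let $k=1$. By Stokes' theorem, $\Phi(\HH_1(M))$ lies in the hyperplane $\{c\in\R^N:\sum c_i=0\}$. Conversely, let $c$ be in this hyperplane. Choose a smooth $(n-1)$-form $\theta$ on $M$ which, near infinity in $E_i$, is the constant multiple of $*_0(r^{1-n}dr)$ with integral $c_i$ over $E_i\cap\{r=R\}$. Then $d\theta$ has compact support and integral $\sum c_i=0$. As $M$ is connected and oriented, $d\theta=d\theta'$ for a smooth compactly supported $\theta'$.

The $1$-form $\omega$ defined by $*\omega=\theta-\theta'$ is smooth and co-closed, has flux $c$, and lies in $L^2$ because $n\geq3$. Let $b$ be its orthogonal projection onto $B_2^*$. By \eqref{eq:ann}, $\omega-b\in Z_2\cap Z_2^*=\HH_1(M)$. In particular $b$ is smooth, and Lemma \ref{lem:flux} gives $\Phi(\omega-b)=c$. So the rank is $N-1$.
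\end{proof}

\section{Hodge decomposition and $L^p$ cohomology}

The second application of the Neumann series is the following splitting. It holds for every exponent and any number of ends.

\begin{Pro}\label{pro:split}
For every $p\in(1,\infty)$, we have $L^p(\Lambda^kM)=Z_p+Z_p^*$.
\end{Pro}

\begin{proof}
\emph{Step 1: $C_c^\infty\subset Z_p+Z_p^*$.} Let $f\in C_c^\infty$, and let $b$ be its orthogonal projection onto $B_2^*$. By \eqref{eq:ann}, $f-b$ is closed. Thus $d^*b=0$ and $db=df$, so $b$ is smooth by elliptic regularity, and closed outside a compact set. Its flux is zero by Lemma \ref{lem:flux}, so $b=O(r^{-n})$ by Proposition \ref{pro:decay}(b). Hence $b\in Z_p^*$ and $f-b\in Z_p$.

\smallskip
\emph{Step 2: $L^p=Z_p+Z_p^*+C_c^\infty$.} Cover $M$ by finitely many open sets $U$ on which $|T|\leq\varepsilon(p,p)$, each being either a region $E_i\cap\{r>R\}$ or a small coordinate ball with $g=g_0$ at its center. By a partition of unity, it suffices to treat a form $f\in L^p$ that is supported in one such $U$ and vanishes on a bounded shell $S\subset U$ adjacent to $\partial U$.

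Regard $U$ as a subset of $\R^n$, after lifting it in the case of an end. Extend $f$ and $T$ by zero outside $U$, and keep $A=I-T$. By Lemma \ref{lem:Neu}, there is a unique $a\in L^p(\Lambda^k\R^n)$ with
$$a=P(Af+Ta).$$
In the case of an end, uniqueness shows that $a$ is $\Gamma_i$-invariant. Put $b=f-a$. Then $Pa=a$ and $P(Ab)=P(Af+Ta)-Pa=0$. By Lemma \ref{lem:P}(a), the forms $a$ and $*_0Ab$ are closed on $\R^n$, and on $U$ the latter is $*b$.

On $S$, the form $a=-b$ is closed and co-closed for $g$, hence smooth. If $k=1$, the integral of $*b$ over the spheres in $S$ is zero. To see this, test $d(*_0Ab)=0$ against a compactly supported radial function that passes from $1$ to $0$ inside $S$. Lemma \ref{lem:cut} therefore applies to both $a$ and $*b$ on $S$. We use it to modify these forms on $S$, keeping them closed, so that they vanish near $\partial U$ and are unchanged near the other boundary sphere of $S$. Extending by zero to $M$ gives $\tilde a\in Z_p$ and $\tilde b\in Z_p^*$. The difference $f-\tilde a-\tilde b$ is smooth and has compact support in $S$.

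Together, the two steps prove the proposition.
\end{proof}

\begin{Cor}\label{cor:closed}
For every $p\in(1,\infty)$, the sum $B_p+B_p^*$ is direct and closed, and
$$B_p\oplus B_p^*=\Ann(\KK_q).$$
\end{Cor}

\begin{proof}
By Proposition \ref{pro:split} and the open mapping theorem, each $f\in L^q$ can be written as $a+b$ with $a\in Z_q$, $b\in Z_q^*$ and $\|a\|_q\leq C\|f\|_q$. For $u\in B_p$ and $v\in B_p^*$, \eqref{eq:ann} gives
$$|(u,f)|=|(u,a)|=|(u+v,a)|\leq C\|u+v\|_p\|f\|_q.$$
Hence $\|u\|_p\leq C\|u+v\|_p$, so the sum is direct and closed. Its annihilator is $Z_q^*\cap Z_q=\KK_q$, and the Hahn--Banach theorem gives the formula.
\end{proof}

We can now prove the two main theorems.

\begin{proof}[Proof of Theorem \ref{thm:Hodge}]
The Hodge star carries each assertion from degree $1$ to degree $n-1$, so we keep the assumption $1\leq k\leq n-2$. By Corollary \ref{cor:closed}, $B_p\oplus B_p^*$ is closed and has finite codimension $\dim\KK_q$. It meets $V=\KK_p\cap\KK_q$ only in $0$, since a form in the intersection is orthogonal to itself. Thus
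$$B_p\oplus B_p^*\oplus V\quad\text{is closed, of codimension}\quad\dim\KK_q-\dim V.$$
The spaces $\KK_p$ and $\KK_q$ are given by Proposition \ref{pro:ker}.
\begin{itemize}
\item If $k\geq2$, or $\frac n{n-1}<p<n$, or $N=1$, then $V=\KK_p=\KK_q$, and \eqref{eq:Hp} holds.
\item If $k=1$ and $p\geq n$, then $V=\KK_q=\ker_{-n}(\Delta_1)$, which gives (b).
\item If $k=1$ and $p\leq\frac n{n-1}$, then $V=\KK_p$ has codimension $N-1$ in $\KK_q$, which gives (c).
\end{itemize}
Finally, \eqref{eq:Hp} forces $\dim\KK_p=\dim\KK_q$. In the last two cases these dimensions differ by $N-1$, so \eqref{eq:Hp} fails there when $N\geq2$. This completes the proof of (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coh}]
Let $1\leq k\leq n-2$. We first observe that
\begin{equation}\label{eq:int}
Z_p\cap B_p^*=\{0\}\qquad\text{for every }p.
\end{equation}
Indeed, a form $\omega$ in this intersection is closed and co-closed, hence smooth, and has zero flux by Lemma \ref{lem:flux}. By Proposition \ref{pro:decay}(b), it lies in $Z_q=\Ann(B_p^*)$, so $(\omega,\omega)=0$.

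Consider the map $\omega\mapsto(\omega,\cdot)$ from $Z_p$ to the dual of the finite dimensional space $\KK_q$. By Corollary \ref{cor:closed} and \eqref{eq:int}, its kernel is $Z_p\cap(B_p\oplus B_p^*)=B_p$. It is onto, because an element of $\KK_q$ that annihilates $Z_p$ lies in $Z_q\cap B_q^*=\{0\}$. Therefore
$$H^k_p(M)\simeq\ker_{L^q}(\Delta_k)\qquad(1\leq k\leq n-2).$$
For degree $n-1$, we use the Hodge star and then \eqref{eq:ann} in degree $1$:
$$H^{n-1}_p(M)\simeq\frac{Z_p^*}{B_p^*}=\frac{\Ann(B_q)}{\Ann(Z_q)}\simeq H^1_q(M)'\simeq\ker_{L^p}(\Delta_1)\simeq\ker_{L^p}(\Delta_{n-1}),$$
where the prime denotes the dual space. Since $q\leq\frac n{n-1}$ exactly when $p\geq n$, the theorem now follows from parts (b) and (d) of Proposition \ref{pro:ker}, transported by $*$ in degree $n-1$.
\end{proof}

\appendix

\section{Two standard lemmas}

\begin{proof}[Proof of Lemma \ref{lem:ell}]
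For $x$ far out in an end, rescale the ball $B(x,|x|/2)$ to unit size. The rescaled metrics are uniformly elliptic and bounded in every $C^m$. The interior estimates for the elliptic system $\Delta\omega=0$ (see \cite[Chapter 6]{Mo}) thus hold with constants independent of $x$. Scaling back gives
$$|\partial^j\omega(x)|\leq C_{j,s}\,|x|^{-j-n/s}\,\|\omega\|_{L^s(B(x,|x|/2))}.$$
If $\omega$ is harmonic on all of $M$, apply the interior estimates also on finitely many balls covering the remaining compact set.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:P}]
The symbol of $P$ is smooth away from $0$ and homogeneous of degree $0$. By the Calder\'on--Zygmund theorem \cite[Chapters II and III]{S}, $P$ is bounded on $L^p$ for $1<p<\infty$, and
$$Pf(x)=Qf(x)+\mathrm{p.v.}\int K(x-y)f(y)\,dy.$$
Here $Q$ is a constant matrix, and $K$ is smooth away from $0$, homogeneous of degree $-n$, and of mean zero on spheres.

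(a) For $f\in L^2$, the symbol shows that $Pf$ is closed and that $f-Pf$ is co-closed for $g_0$. By density, this remains true for $f\in L^p$, which gives the ``if'' statements. If $f$ is closed, then $f-Pf$ is both closed and co-closed. If $f$ is co-closed, the same holds for $Pf$. A closed and co-closed form in $L^p(\R^n)$ has harmonic coefficients, so it vanishes by the mean value property.

(b) Split the integral at $|y-x|=|x|/2$, and use the zero mean of $K$ in the inner part. For large $|x|$, this gives
$$|PF(x)|\leq C|F(x)|+C|x|\sup_{B(x,|x|/2)}|\partial F|+C|x|^{-n}\|F\|_1.$$
The first two terms are $O(|x|^{-\beta})$, and $F\in L^1$ because $\beta>n$.
\end{proof}

\end{document}
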